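\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\me}{\mathsf{m}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Kg}{\mathsf{K}_{\mathrm{gin}}}

\title{Interacting Brownian motions with logarithmic potentials:\\
the quasi-Gibbs property under arbitrary deformations}
\author{Claude}
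\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osada proved that the sine fields with $\beta=1,2,4$ and the Ginibre field are quasi-Gibbs measures for the logarithmic potential, and used this to construct reversible diffusions of infinitely many particles. These fields are local limits of Gaussian random matrices. We show that both conclusions survive when an arbitrary matrix is added, although the eigenvalues then no longer form a gas with a pair potential.

In the plane, the correlation functions of $A+G$, with $G$ a Ginibre matrix and $A$ arbitrary, are bounded by those of the Ginibre field, and every limit point of the spectrum is quasi-Gibbs. On the line, we treat Dyson's Brownian motion for all $\beta>0$ and arbitrary initial data. We require only that the time is bounded below and that the free convolution has a bounded Poisson integral at the scale of observation. Neither condition can be dropped. This covers the bulk, edges, cusps and nonequilibrium states at once. The proof contains a local law for Dyson's Brownian motion with Gaussian tails and no logarithmic loss, uniform in all parameters except $\beta$.
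\end{abstract}

\section{Introduction}\label{s1}

Consider infinitely many Brownian particles in $\R^d$, $d=1,2$, which feel an external potential $\Phi$ and repel each other through
\begin{equation}\label{11}
\Psi(x,y)=-\beta\log|x-y|,\qquad \beta>0 .
\end{equation}
Formally, they solve
\begin{equation}\label{12}
dX^i_t=dB^i_t-\frac12\nabla\Phi(X^i_t)\,dt+\frac\beta2\sum_{j\ne i}\frac{X^i_t-X^j_t}{|X^i_t-X^j_t|^2}\,dt .
\end{equation}
At positive density the sum does not converge absolutely. One therefore starts from a random point field $\mu$ and constructs the unlabeled process $\sum_i\delta_{X^i_t}$ from the Dirichlet form of $\mu$ \cite{Sp,O96}.

Osada \cite{O13} isolated a property of $\mu$ that makes this construction work. The measure $\mu$ is \emph{quasi-Gibbs} if, roughly, the conditional density of the particles in a ball, given their number and the exterior configuration, is comparable to $\prod_{i<j}|x_i-x_j|^\beta$. His main theorems state that the bulk limits of GOE, GUE, GSE and the Ginibre ensemble are quasi-Gibbs.

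Much has been added since. The Airy fields with $\beta=1,2,4$ were treated in \cite{O13b}, and determinantal fields with integrable projection kernels in \cite{Bu}. DLR equations were proved for $\mathrm{Sine}_\beta$ by Dereudre, Hardy, Lebl\'e and Ma\"ida \cite{DHLM}, and for the planar Coulomb gas by Lebl\'e \cite{Le}. Diffusions are now available for $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$ for all $\beta$ \cite{Su,AS,SO}, and for Coulomb gases \cite{OO}. In all these examples the particles interact through a pair potential. The general criterion of \cite{O13} also assumes that the approximating finite systems are Gibbs measures for a pair potential.

This structure is lost as soon as a matrix $A$ is added to a Gaussian matrix. The density of the eigenvalues then contains an integral over a compact group, which couples all of them. Our purpose is to show that the quasi-Gibbs property persists for every $A$, with the same potentials. There are two results.

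The first (Theorem~\ref{t22}) concerns Dyson's Brownian motion with any $\beta>0$ and any initial data. For $\beta=1,2,4$ this is the spectrum of $A$ plus a Gaussian matrix. Under two normalizations of the scale, we prove level repulsion of the optimal order and show that every limit point is quasi-Gibbs. The limits include $\mathrm{Sine}_\beta$, $\mathrm{Airy}_\beta$, the Pearcey field and the limit points at a cusp for general $\beta$. They also include limits of the finite systems that approximate the infinite Dyson model out of equilibrium, studied in \cite{KT,Ts,AL}.

The second (Theorem~\ref{t23}) concerns $A+G$, with $G$ a complex Ginibre matrix, and has no hypothesis at all. The correlation functions satisfy the sharp inequality $\rho^n\le\rho^n_{\mathrm{gin}}$, and every limit point is quasi-Gibbs.

In both cases we obtain a reversible diffusion for every limit point. The case $A=0$ gives Theorems 2.2 and 2.3 of \cite{O13}. We use no universality theorem and never identify the limit. We do not prove convergence of the full sequence, and we do not derive the labeled equations of the new diffusions, whose drifts need not be sums of pair forces.

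We now describe the ideas. In both models the density is $\prod_{i<j}|x_i-x_j|^\beta$ times a mixture of Gaussians of fixed variance. Up to a quadratic term, the logarithm of the mixture is convex. In the plane the field of the exterior particles is harmonic. A sum of a convex and a harmonic function is touched from below by a harmonic function at every point. The mean value property then bounds the conditional density from above, and Harnack's inequality bounds it from below. The use of spherical averages in this way goes back to Thoma's overcrowding estimates for the Coulomb gas \cite{Th}. The passage to the limit through cut-off measures follows \cite{O13}.

On the line the exterior field is concave, and we need its curvature to be tight. This calls for a local law in which no factor grows with the number of particles. Bourgade, Mody and Pain \cite{BMP} proved such a law for $\beta$-ensembles, using loop equations. For Dyson's Brownian motion, the method of characteristics \cite{HL,vSW,AH} gives local laws with a logarithmic or small polynomial loss. We use the same characteristics, and remove the loss by observing that the damping and the noise of the error are proportional (Theorem~\ref{t51}).

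The bounds on correlation functions are of Wegner and Minami type. For deformed GOE and GUE at the bulk scale, estimates of this type are due to Aizenman, Peled, Schenker, Shamis and Sodin \cite{APSSS}. For non-Hermitian noise with bounded densities, Erd\H{o}s and Ji \cite{EJ} proved a Wegner estimate up to a factor $N^{o(1)}$. Our inequality for $A+G$ is a form of the Pauli principle in the lowest Landau level; compare the incompressibility bounds of \cite{LRY}.

Section~\ref{s2} contains the definitions and the main results. Section~\ref{s3} states a criterion for the quasi-Gibbs property that allows many-body interactions, and Section~\ref{s4} proves it. Section~\ref{s5} proves the local law. Theorems~\ref{t22} and~\ref{t23} are proved in Sections~\ref{s6} and~\ref{s7}.

\section{Set up and main results}\label{s2}

Let $d\in\{1,2\}$, and identify $\R^2$ with $\C$. Let $\SSS$ be the Polish space of locally finite configurations $\sfs=\sum_i\delta_{s_i}$ on $\R^d$, with the vague topology. Put $S_r=\{|x|<r\}$ and $\SSS^m_r=\{\sfs;\ \sfs(S_r)=m\}$. Let $\pi_r\sfs$ and $\pi_r^c\sfs$ be the restrictions of $\sfs$ to $S_r$ and to its complement. Limit points of probability measures on $\SSS$ are taken in the weak topology. The letter $c$ denotes positive constants that may change from line to line.

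For a probability measure $\mu$ on $\SSS$, set
\[
\mathcal E^\mu(f,g)=\frac12\int_\SSS\sum_i\nabla_{s_i}f\cdot\nabla_{s_i}g\,d\mu .
\]
Let $\mathcal D^\mu_\infty$ consist of the local smooth functions $f\in L^2(\SSS,\mu)$ with $\mathcal E^\mu(f,f)<\infty$, as in \cite[Section 2]{O13}. We write
\[
W_m(\mathbf x)=\prod_{1\le i<j\le m}|x_i-x_j|^\beta,\qquad \mathbf x=(x_1,\dots,x_m).
\]
Let $\lambda^m_r$ be the law of $\sum_i\delta_{x_i}$ when $\mathbf x$ has density proportional to $W_m$ on $(S_r)^m$.

\begin{dfn}\label{d21}
Let $\Phi$ be continuous and let $\Psi$ be as in \eqref{11}. We call $\mu$ a \emph{$(\Phi,\Psi)$-quasi-Gibbs measure} if the following holds for all $r,m\in\N$. There are measures $\mu^m_{r,k}$, increasing to $\mu(\cdot\cap\SSS^m_r)$ as $k\to\infty$, and constants $c=c(r,m,k)$ such that
\begin{equation}\label{21}
c^{-1}\lambda^m_r\le\mu^m_{r,k}(\pi_r\in\cdot\mid\pi_r^c)\le c\,\lambda^m_r\qquad\mu^m_{r,k}\text{-a.e.}
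\end{equation}
\end{dfn}

The potential $\Phi$ does not appear in \eqref{21} because it is bounded on $S_r$. Definition 2.1 of \cite{O13} also lets $c$ depend on the exterior configuration, so it is implied by Definition~\ref{d21}. We consider two assumptions.

\medskip
\noindent(A.1) $\mu$ has locally bounded correlation functions $\rho^n$ for all $n\in\N$.

\smallskip
\noindent(A.2) $\mu$ is $(\Phi,\Psi)$-quasi-Gibbs, with $\Phi=0$ or $\Phi(x)=|x|^2$.

\begin{lem}[{\cite[Lemma 2.1 and Corollary 2.1]{O13}}]\label{l21}
Assume \textup{(A.1)} and \textup{(A.2)}. Then $(\mathcal E^\mu,\mathcal D^\mu_\infty)$ is closable on $L^2(\SSS,\mu)$. Its closure is a local, quasi-regular Dirichlet form, and is associated with a $\mu$-reversible diffusion on $\SSS$.
\end{lem}

\subsection{Dyson's model with arbitrary initial data}\label{s21}

Let $d=1$, $\beta>0$ and $b=\beta/2$. For $n\in\N$ and $a_1\le\dots\le a_n$, let $X^1_t\le\dots\le X^n_t$ be the unique strong solution \cite{CL} of
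\begin{equation}\label{22}
dX^j_t=dB^j_t+b\sum_{k\ne j}\frac{dt}{X^j_t-X^k_t},\qquad X^j_0=a_j .
\end{equation}
For $z$ in the upper half plane $\C_+$, put
\[
\me_t(z)=\sum_{j=1}^n\frac1{X^j_t-z}.
\]
The equation
\begin{equation}\label{23}
\mf_t(z)=\me_0\big(z+bt\,\mf_t(z)\big)
\end{equation}
has a unique solution $\mf_t(z)\in\C_+$. The function $\mf_t$ is the Stieltjes transform of a measure of mass $n$, the free convolution of the initial data with a semicircle law \cite{Pa,Bi}. It is deterministic.

Now take any sequence of such systems, with $n_N$ particles, initial data $\mathbf a^N$ and times $t_N$. Let $\mu^N$ be the law of $\sum_j\delta_{X^j_{t_N}}$, let $\rho^n_N$ be its correlation functions, and let $\mf^N$ be the solution of \eqref{23} at time $t_N$.

\begin{thm}\label{t22}
Let $\beta>0$, and assume
\begin{equation}\label{24}
\inf_Nt_N>0,\qquad\sup_N\im\mf^N(\ii)<\infty .
\end{equation}
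\begin{enumerate}
\item[(1)] For all $n,r\in\N$ there is a constant $c$, independent of $N$, such that $\rho^n_N\le c\,W_n$ on $(S_r)^n$. The sequence $\{\mu^N\}$ is relatively compact.
\item[(2)] Every limit point $\mu$ satisfies the same bounds and is $(0,-\beta\log|x-y|)$-quasi-Gibbs.
\end{enumerate}
\end{thm}

With Lemma~\ref{l21} this gives:

\begin{cor}
For every limit point $\mu$ in Theorem~\ref{t22}, the form $(\mathcal E^\mu,\mathcal D^\mu_\infty)$ is closable, and its closure is associated with a $\mu$-reversible diffusion.
\end{cor}

Equation \eqref{22} is invariant under translations and Brownian scaling. Hence the theorem applies to any window of width $\eta$ around any point $E$, provided that $\eta=O(\sqrt t)$ and $\eta\im\mf_t(E+\ii\eta)=O(1)$.

\begin{ex}
In (1)--(3) we take $n_N=N$ and write $t=t_N$.

(1) \emph{Bulk scale.} Put $\omega=z+bt\,\mf_t(z)$. The imaginary part of \eqref{23} gives $\sum_j|a_j-\omega|^{-2}\le1/(bt)$, so $|\mf_t|^2\le N/(bt)$. Thus \eqref{24} holds for all initial data if $t\ge cN$. For $\mathbf a^N=0$ and $t=N/(b\pi^2)$ the limit is $\mathrm{Sine}_\beta$ with unit intensity \cite{VV}. For $\beta=1,2,4$ we recover \cite[Theorem 2.2]{O13}.

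(2) \emph{Soft edge.} Let $t=N^{1/3}$ and $a_j=-2\sqrt{btN}$ for all $j$. Solving the quadratic equation \eqref{23} gives $\im\mf^N(\ii)=O((tN)^{1/4}/t)=O(1)$. The limit is a dilation of $\mathrm{Airy}_\beta$ \cite{RRV}.

(3) \emph{Cusp.} Let $N$ be even and $t=N^{1/2}$. Start half of the particles at each of $\pm\alpha$, where $\alpha^2=btN$. At $z=\ii$ we have $\omega=\ii y$ with $y^3=\alpha^2+y^2$. Hence $\im\mf^N(\ii)=(y-1)/(bt)=O(1)$. For $\beta=2$ the limit is a dilation of the Pearcey field \cite{BH,TW}.

(4) \emph{Nonequilibrium states.} Let $\sum_j\delta_{a_j}\in\SSS$ satisfy
\[
\sum_j\frac1{1+a_j^2}<\infty,\qquad\sup_N\Big|\sum_{|a_j|\le N}\frac{a_j}{1+a_j^2}\Big|<\infty .
\]
Start from the points in $[-N,N]$, and fix any $t>0$. For a large fixed $y$, the numbers $\me_0(\ii y)$ are bounded in $N$, with imaginary part at most $y/(\beta t)$. So $z_N=\ii y-bt\,\me_0(\ii y)$ stays in a compact subset of $\C_+$, and $\mf^N(z_N)=\me_0(\ii y)$. Harnack's inequality gives \eqref{24}.
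\end{ex}

\begin{rem}\label{r21}
Neither condition in \eqref{24} can be dropped. If $n_N=1$, $a_1=0$ and $t_N\to0$, the limit is one deterministic particle, which is not quasi-Gibbs.

For the second condition, take $\beta=2$, $t_N=1$ and $\theta>1$. Start one particle at $\theta\sqrt N$ and $N-1$ particles at $0$, and translate by $-(\theta+\theta^{-1})\sqrt N$. By \cite{Pe} and interlacing, the limit is a single centered Gaussian particle of variance $1-\theta^{-2}$. Letting $\theta\downarrow1$ along a diagonal sequence again gives one deterministic particle.
\end{rem}

\subsection{Deformed Ginibre ensembles}\label{s22}

Let $d=2$ and $\beta=2$. Let $G_N$ be an $n_N\times n_N$ matrix whose entries are independent, with law $\mathsf g(dz)=\pi^{-1}e^{-|z|^2}dz$. Let $A_N$ be any random complex matrix of the same size, independent of $G_N$. Let $\mu^N$ be the law of the eigenvalue configuration of $A_N+G_N$, with correlation functions $\rho^n_N$. The Ginibre field is the determinantal field with kernel
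\[
\Kg(z,w)=\pi^{-1}\exp\big(z\bar w-|z|^2/2-|w|^2/2\big).
\]

\begin{thm}\label{t23}
The following hold for every choice of $\{A_N\}$.
\begin{enumerate}
\item[(1)] For all $n$ and $N$,
\begin{equation}\label{25}
\rho^n_N(w_1,\dots,w_n)\le\det[\Kg(w_k,w_l)]_{1\le k,l\le n}.
\end{equation}
In particular $\rho^1_N\le1/\pi$, and $\{\mu^N\}$ is relatively compact.
\item[(2)] Every limit point $\mu$ satisfies \eqref{25} and is $(|z|^2,-2\log|z-w|)$-quasi-Gibbs.
\end{enumerate}
\end{thm}

\begin{cor}
For every limit point $\mu$ in Theorem~\ref{t23}, the form $(\mathcal E^\mu,\mathcal D^\mu_\infty)$ is closable, and its closure is associated with a $\mu$-reversible diffusion.
\end{cor}

For $A_N=0$ and $n_N=N$ the limit is the Ginibre field. So \eqref{25} is sharp, and we recover \cite[Theorem 2.3]{O13}. Taking $A_N=\sqrt N(A'_N-z_N)$ covers the spectrum of $A'_N+G_N/\sqrt N$ at scale $N^{-1/2}$ around any points $z_N$. No assumption on the norm or normality of $A'_N$ is needed.

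\section{A sufficient condition of the quasi-Gibbs property}\label{s3}

We call a real function $u$ on an open ball $D$ \emph{harmonically convex} if, for each $x_0\in D$, there is a harmonic function $h$ on $D$ with $h\le u$ and $h(x_0)=u(x_0)$. Convex functions and harmonic functions have this property, and it is preserved under sums. For $d=1$ it is ordinary convexity.

Let $\mu^N$ be the law of $\sum_{i=1}^{n_N}\delta_{x_i}$, where $\mathbf x$ has the density
\begin{equation}\label{31}
W_{n_N}(\mathbf x)\,e^{-U_N(\mathbf x)} .
\end{equation}
Here $U_N$ is a symmetric Borel function with values in $\R\cup\{\infty\}$. It need not be a sum of one-body or two-body terms. Set
\[
\Gamma(\sfs)=\sum_i\frac1{1+|s_i|^2}.
\]

\noindent(A.3) For each $r>0$ there is $\kappa_r\ge0$ such that, for all large $N$ and all $x_2,\dots,x_{n_N}$, the function
\[
x\mapsto\kappa_r|x|^2-U_N(x,x_2,\dots,x_{n_N})
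\]
on $S_r$ is either harmonically convex or identically $-\infty$.

\smallskip
\noindent(A.4) If $d=1$, the laws of $\Gamma$ under $\mu^N$ are tight. If $d=2$, nothing is assumed.

\begin{thm}\label{t31}
Let $\beta>0$. Assume \textup{(A.3)} and \textup{(A.4)}. Then every limit point of $\{\mu^N\}$ satisfies \textup{(A.2)}.
\end{thm}

The criterion is not restricted to Gaussian noise. Below, $\|Y\|^2$ is the sum of the squared moduli of the entries of $Y$.

\begin{cor}\label{c31}
Let $Y_N$ be a random real symmetric, complex Hermitian or quaternion Hermitian matrix $(d=1$, $\beta=1,2,4)$, or a random complex matrix $(d=2$, $\beta=2)$. Suppose that $Y_N$ has a density $e^{-V_N}$, and that $\kappa\|Y\|^2-V_N(Y)$ is finite and convex for some $\kappa$ independent of $N$. Let $A_N$ be any independent matrix of the same type. Then the eigenvalues of $A_N+Y_N$ satisfy \textup{(A.3)}. Hence, under \textup{(A.4)}, every limit point is quasi-Gibbs.
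\end{cor}

\begin{proof}
By Weyl's integration formula, or its analogue for the Schur decomposition \cite[Section 6.3]{HKPV}, the eigenvalues have the density \eqref{31}, where $e^{-U_N}$ is the symmetrization of
\begin{equation}\label{32}
c_N\,\E\iint\exp\big\{-V_N\big(O(\operatorname{diag}\mathbf x+T)O^*-A_N\big)\big\}\,dO\,dT .
\end{equation}
Here $dO$ is Haar measure on the orthogonal, unitary or symplectic group. For $d=2$, $dT$ is Lebesgue measure on strictly upper triangular matrices. For $d=1$ we put $T=0$.

The function $\|O(\operatorname{diag}\mathbf x+T)O^*-A_N\|^2-|\mathbf x|^2$ is affine in $\mathbf x$. So the integrand, multiplied by $e^{\kappa|\mathbf x|^2}$, is log-convex. By H\"older's inequality, $\kappa|\mathbf x|^2-U_N$ is convex. It is finite almost everywhere, hence everywhere.
\end{proof}

\section{Proof of Theorem~\ref{t31}}\label{s4}

We first prove two deterministic estimates, then apply them to the finite systems, and finally pass to the limit. We write $\langle u\rangle_B$ for the average of $u$ over a ball $B$.

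\subsection{Deterministic estimates}

\begin{lem}\label{l41}
Let $r,\delta>0$ and $\theta\ge0$, and let $g\colon(S_{r+\delta})^m\to\R\cup\{-\infty\}$ be Borel. Suppose that each function $u$ obtained from $g$ by fixing $m-1$ variables satisfies
\begin{equation}\label{41}
u(x)\le\theta+\langle u\rangle_{B(x,\delta)}\qquad\text{whenever }x\in S_r\text{ and }u(x)>-\infty .
\end{equation}
Then, with $c=c(m,\delta,\beta)$,
\[
e^{g(\mathbf x)}\le c\,e^{m\theta}\int_{(S_{r+\delta})^m}W_m\,e^g\,d\mathbf y\qquad\text{for }\mathbf x\in(S_r)^m .
\]
\end{lem}

\begin{proof}
The average of $\log|\cdot-y'|$ over $B(x,\delta)$ is bounded below, uniformly in $x$ and $y'$. So \eqref{41} and Jensen's inequality give, for any points $y_1,\dots,y_{k-1}$,
\[
e^{u(x)}\le c\,e^\theta\int_{B(x,\delta)}e^{u(y)}\prod_{j<k}|y-y_j|^\beta\,dy .
\]
Apply this to the $k$th variable, for $k=1,\dots,m$ in turn.
\end{proof}

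\begin{lem}\label{l42}
Let $D=S_{r+2\delta}$, and let $g\colon D^m\to\R$ be Borel and harmonically convex in each variable. Suppose that
\[
\int_{D^m}W_m\,e^g\,d\mathbf x\le e^L,\qquad g(\mathbf x^0)\ge-L\quad\text{for some }\mathbf x^0\in(S_r)^m .
\]
Then $|g|\le c(L,m,r,\delta,\beta)$ on $(S_r)^m$.
\end{lem}

\begin{proof}
A harmonic minorant touching at $x$ shows that \eqref{41} holds with $\theta=0$. Lemma~\ref{l41}, with $r+\delta$ in place of $r$, gives $g\le c_1$ on $(S_{r+\delta})^m$.

Fix $m-1$ variables in $S_r$, and let $u=c_1-g$ as a function of the remaining one. Given $x\in S_r$, there is a harmonic function $h\ge u$ with $h(x)=u(x)$. It is nonnegative on $S_{r+\delta}$. By Harnack's inequality,
\[
u(y)\le h(y)\le c_2h(x)=c_2u(x)\qquad\text{for }y\in S_r,
\]
where $c_2=c_2(r,\delta)$. Changing the coordinates of $\mathbf x^0$ one at a time, we obtain $c_1-g\le c_2^m(c_1+L)$ on $(S_r)^m$.
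\end{proof}

\subsection{Cut-off measures and the limit}

Passing to a subsequence, we assume $\mu^N\to\mu$. Call $r>0$ \emph{regular} if $\mu$-almost surely no particle lies on $\partial S_r$. All but countably many $r$ are regular.

For finite measures $\lambda,\nu$ on $\SSS$, let $\lambda*\nu$ be the image of $\lambda\otimes\nu$ under addition. We say that a finite measure $\sigma$ on $\SSS^m_r$ is \emph{$c$-comparable} if
\begin{equation}\label{42}
c^{-1}\lambda^m_r*\sigma^{\mathrm{ext}}\le\sigma\le c\,\lambda^m_r*\sigma^{\mathrm{ext}},\qquad\text{where }\sigma^{\mathrm{ext}}=\sigma\circ(\pi^c_r)^{-1}.
\end{equation}
This is equivalent to \eqref{21} for $\sigma$.

\begin{lem}\label{l43}
Let $r$ be regular, $m\in\N$ and $\varepsilon>0$. There is a constant $c$ such that, for all large $N$, some $c$-comparable measure $\sigma^N\le\mu^N$ has mass at least $\mu^N(\SSS^m_r)-\varepsilon$.
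\end{lem}

\begin{proof}
Having a particle in a given compact set is a closed event. Since $r$ is regular, we can choose $\delta>0$ such that
\begin{equation}\label{43}
\mu^N\big(\text{some particle lies in }\{r\le|x|\le r+3\delta\}\big)\le\varepsilon/3
\end{equation}
for all large $N$. If $d=1$, use (A.4) to choose $L_0$ with $\mu^N(\Gamma>L_0)\le\varepsilon/3$. Call a finite configuration $\mathsf y$ \emph{good} if it has no point in $S_{r+3\delta}$ and, when $d=1$, also $\Gamma(\mathsf y)\le L_0$.

For $\mathsf y=\sum_j\delta_{y_j}$ with $n_N-m$ points, put
\begin{equation}\label{44}
F_{\mathsf y}(\mathbf x)=\beta\sum_{i=1}^m\sum_j\log|x_i-y_j|-U_N(\mathbf x,\mathbf y).
\end{equation}
Let $D=S_{r+2\delta}$. Given that the configuration outside $D$ is $\mathsf y$, the $m$ points in $D$ have the density $W_me^{F_{\mathsf y}}/Z(\mathsf y)$ on $D^m$. Here $0<Z(\mathsf y)<\infty$ almost surely. Hence
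\begin{equation}\label{45}
\mu^N\big(\sfs(D)=m,\ F_{\mathsf y}(\mathbf x)-\log Z(\mathsf y)<-L\big)\le e^{-L}\int_{D^m}W_m\,d\mathbf x\le\varepsilon/3
\end{equation}
for a large $L$ independent of $N$.

Let $\mathsf y$ be good, with $0<Z(\mathsf y)<\infty$. Then $U_N(\cdot,\mathbf y)$ is finite at some point of $D^m$. By (A.3), applied to one variable at a time, it is finite on all of $D^m$. If $d=2$, the function $\sum_j\log|x-y_j|$ is harmonic on $D$. If $d=1$, its second derivative on $D$ is
\[
-\sum_j|x-y_j|^{-2}\ge-c(r,\delta)L_0 .
\]
In both cases there is $\kappa\ge0$, independent of $N$ and $\mathsf y$, such that
\[
g(\mathbf x)=F_{\mathsf y}(\mathbf x)-\log Z(\mathsf y)+\kappa|\mathbf x|^2
\]
is harmonically convex in each variable on $D^m$. Moreover, $\int_{D^m}W_me^g\,d\mathbf x\le\exp\{\kappa m(r+2\delta)^2\}$.

Now take $\sfs\in\SSS^m_r$ outside the three exceptional events, whose total probability is at most $\varepsilon$. Then $\mathsf y=\pi^c_r\sfs$ is good and equals the configuration outside $D$. By \eqref{45}, the inner points of $\sfs$ form a point $\mathbf x^0\in(S_r)^m$ with $g(\mathbf x^0)\ge-L$. Lemma~\ref{l42} shows that the oscillation of $F_{\mathsf y}$ on $(S_r)^m$ is at most a constant $c_3$, independent of $N$ and $\mathsf y$.

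Let $\sigma^N$ be the restriction of $\mu^N$ to the set of $\sfs\in\SSS^m_r$ for which $F_{\pi^c_r\sfs}$ has essential oscillation at most $c_3$ on $(S_r)^m$. We have just shown that it has the required mass. The restriction depends only on $\pi^c_r\sfs$. Given $\pi^c_r\sfs=\mathsf y$, the inner points have density proportional to $W_me^{F_{\mathsf y}}$ on $(S_r)^m$. So $\sigma^N$ is $e^{c_3}$-comparable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t31}]
Let $r$ be regular, and take $\sigma^N$ from Lemma~\ref{l43}. Since $\sigma^N\le\mu^N$, a subsequence converges weakly to a measure $\sigma_\varepsilon\le\mu$. The map $\pi^c_r$ and the indicator of $\SSS^m_r$ are continuous $\mu$-almost everywhere, and addition is continuous. Hence $\sigma_\varepsilon$ is concentrated on $\SSS^m_r$, has mass at least $\mu(\SSS^m_r)-\varepsilon$, and satisfies \eqref{42}.

Let $\mu^m_{r,k}$ be the least upper bound of the measures $\sigma_1,\sigma_{1/2},\dots,\sigma_{1/k}$. These measures increase to $\mu(\cdot\cap\SSS^m_r)$ in total variation. The sum $\sigma=\sum_{j\le k}\sigma_{1/j}$ is $c$-comparable for some $c$, and $\sigma/k\le\mu^m_{r,k}\le\sigma$. So $\mu^m_{r,k}$ is $kc$-comparable. This proves \eqref{21} for regular $r$.

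In particular, for regular $r$ the positions of the particles in $S_r$ have absolutely continuous laws. Since there are arbitrarily large regular $r$, every sphere is almost surely free of particles. Hence every $r$ is regular.
\end{proof}

\section{A sufficient condition of (A.4)}\label{s5}

We return to Dyson's Brownian motion \eqref{22}. Since
\[
\Gamma\Big(\sum_j\delta_{X^j_t}\Big)=\im\me_t(\ii),
\]
the next theorem shows that (A.4) is equivalent to the second condition in \eqref{24}.

\begin{thm}\label{t51}
For each $\beta>0$ there is $c_\beta>0$ such that
\[
\E\exp\big\{c_\beta(\im z)^2\,|\me_t(z)-\mf_t(z)|^2\big\}\le2
\]
for all $n\in\N$, all initial data, all $t\ge0$ and all $z\in\C_+$.
\end{thm}

Fix $n$ and the initial data. Constants in this section depend only on $\beta$, unless indicated otherwise. Put
\[
R(t,z)=\im z\,\big(\me_t(z)-\mf_t(z)\big),\qquad K(t,z)=\im z\,\im\mf_t(z).
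\]
Let $\|Y\|_\psi=\inf\{s>0;\ \E e^{|Y|^2/s^2}\le2\}$, which is a norm, and set
\[
\Theta=\sup_{t\ge0,\ z\in\C_+}\|R(t,z)\|_\psi .
\]
Since $|R|\le2n$, we know that $\Theta<\infty$. We must bound $\Theta$ in terms of $\beta$ alone.

\subsection{The error along a characteristic}

Fix $t$ and $z$, and put $w=\mf_t(z)$ and $v=\im w$. For $0\le u\le t$ define
\[
z_u=z+b(t-u)w,\qquad\eta_u=\im z_u,\qquad R_u=R(u,z_u).
\]
Uniqueness in \eqref{23} gives $\mf_u(z_u)=w$. Also $R_0=0$ and $R_t=R(t,z)$. Let $\bar R_u$ be the average of $|R(u,\zeta)|$ over the circle $|\zeta-z_u|=\eta_u/2$. Set
\[
H_u=c_4\int_0^u\frac{\bar R_s}{\eta_s^2}\,ds,
\]
where $c_4\ge3$ is chosen in the next proof. We have $\int_0^t\eta_s^{-2}ds\le1/(bv\im z)$. So the triangle inequality for $\|\cdot\|_\psi$ gives
\begin{equation}\label{51}
\|H_t\|_\psi\le\frac{c_4\,\Theta}{b\,K(t,z)} .
\end{equation}

\begin{lem}\label{l52}
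For each $A>0$ there is $C_A$, depending only on $A$ and $\beta$, such that
\[
\PP\big(|R(t,z)|>L,\ H_t<A\big)\le C_Ae^{-L^2/C_A}\qquad\text{for all }L>0 .
\]
\end{lem}

\begin{proof}
We drop the subscript $u$ where convenient. Put $\alpha_j=(X^j_u-z_u)^{-1}$ and $\me'=\sum_j\alpha_j^2$. Symmetrization gives
\[
\sum_{j\ne k}\frac{\alpha_j^2}{X^j-X^k}=-\sum_{j\ne k}\alpha_j^2\alpha_k=-\me\,\me'+\sum_j\alpha_j^3 .
\]
Since $dz_u=-bw\,du$ and $d\eta=-bv\,du$, It\^o's formula yields
\begin{equation}\label{52}
dR=\Big\{b\Big(\me'-\frac v\eta\Big)R+(1-b)\,\eta\sum_j\alpha_j^3\Big\}du+dM,\qquad dM=-\eta\sum_j\alpha_j^2\,dB^j .
\end{equation}
Define
\[
Q=\eta^2\sum_j|\alpha_j|^4,\qquad\Lambda=\sum_j\big(\alpha_j^2-|\alpha_j|^2\big).
\]
Thus $d\langle M,\bar M\rangle=Q\,du$. From $\alpha_j-\bar\alpha_j=2\ii\eta|\alpha_j|^2$ we obtain
\begin{equation}\label{53}
\re\Lambda=-2Q,\qquad
\me'-\frac v\eta=\Lambda+\frac{\im R}{\eta^2},\qquad
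\eta\sum_j\alpha_j^3=\frac\Lambda{2\ii}+2\ii\eta^2\sum_j\alpha_j^2|\alpha_j|^2 .
\end{equation}
The first identity says that the damping is proportional to the noise. The third lets us absorb the main part of the It\^o correction by a constant shift. Indeed, $Y=R+(1-b)/(2\ii b)$ satisfies
\begin{equation}\label{54}
dY=\Big\{b\Lambda Y+T+\frac{b\,R\im R}{\eta^2}\Big\}du+dM,\qquad|T|\le2|1-b|\,Q .
\end{equation}

Next we compare $Q$ with a deterministic function. We have
\[
Q=\frac12\Big(\frac{\im\me_u(z_u)}{\eta}-\re\me_u'(z_u)\Big).
\]
Let $q$ be the same expression with $\mf_u$ in place of $\me_u$. Then $q\ge0$, because $\mf_u$ is a Stieltjes transform. Cauchy's formula for $\me_u-\mf_u$ on the circle $|\zeta-z_u|=\eta/2$ gives
\begin{equation}\label{55}
|R|\le2\bar R,\qquad|Q-q|\le3\bar R/\eta^2 .
\end{equation}

Put $Z=|Y|^2$ and $c_5=1+4(1-b)^2/b$. Then $2|Y||T|+Q\le Q(c_5+bZ)$. By \eqref{55}, we can choose $c_4\ge3$ so that
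\[
2b\,|Y||R|^2\le c_4\bar R\,(1+Z).
\]
From \eqref{53} and \eqref{54} we get
\[
dZ\le Q(c_5-3bZ)\,du+(1+Z)\,dH+dM',\qquad d\langle M'\rangle\le4QZ\,du,
\]
where $dM'=2\re(\bar Y\,dM)$. Let $\theta=be^{-H}$ and $F=\exp\{\theta(1+Z)\}$. The terms in $dH$ cancel in $dF$. Since $\theta\le b$, we obtain
\[
dF\le\theta\,Q\,(c_5-bZ)F\,du+\theta F\,dM' .
\]

Let $\tau=t\wedge\inf\{u;\ H_u\ge A\}$. Up to time $\tau$ we have $be^{-A}\le\theta\le b$. Hence $\theta(c_5-bZ)\le-1$ once $Z$ exceeds a constant depending on $A$ and $\beta$. Below that constant, $F$ is bounded. So there is $C=C(A,\beta)\ge F_0$ with
\[
dF\le Q\,(C-F)\,du+\theta F\,dM'\qquad\text{on }[0,\tau].
\]
Put $I_u=\int_0^uQ\,ds$. All the processes involved are bounded for fixed $n$, $t$ and $z$. Therefore $(F-C)e^I$, stopped at $\tau$, is a supermartingale with nonpositive initial value. This gives
\[
\E\big[F_\tau e^{I_\tau}\big]\le C\,\E\,e^{I_\tau}.
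\]
Let $J=\int_0^tq\,ds$, which is deterministic. By \eqref{55} and $q\ge0$, we always have $I_\tau\le J+A$. On $\{H_t<A\}$ we have $\tau=t$ and $I_t\ge J-A$. The factors $e^J$ cancel, and
\[
\E\big[F_t;\ H_t<A\big]\le Ce^{2A}.
\]
On this event $F_t\ge\exp\{be^{-A}|Y_t|^2\}$, and $Y_t-R(t,z)$ is a constant depending only on $\beta$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t51}}

We may assume $\Theta>0$. For $A,L>0$ put
\[
p_A(L)=C_Ae^{-L^2/C_A}+2\exp\Big\{-\Big(\frac{bAL}{c_4\Theta}\Big)^2\Big\}.
\]
By Lemma~\ref{l52} and \eqref{51},
\begin{equation}\label{56}
\PP(|R(t,z)|>L)\le p_A(L)\qquad\text{if }K(t,z)\ge L .
\end{equation}
We claim that, for all $t$, $z$ and $L$,
\begin{equation}\label{57}
\PP(|R(t,z)|>4L)\le p_A(L).
\end{equation}
If $K(t,z)\ge L$, this follows from \eqref{56}. If $L\ge n$, the probability is zero.

Suppose then that $K(t,z)<L<n$, and write $z=E+\ii\eta$. For the Stieltjes transform $f$ of a finite measure, $y\im f(E+\ii y)$ increases to the total mass as $y\to\infty$. So there is $z'=E+\ii\eta'$ with $\eta'>\eta$ and $K(t,z')=L$. Since $|f'(\zeta)|\le\im f(\zeta)/\im\zeta$,
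\[
\eta\,|f(z)-f(z')|\le\eta\int_\eta^{\eta'}\frac{\eta'\im f(z')}{y^2}\,dy\le\eta'\im f(z').
\]
Applying this to $\me_t$ and $\mf_t$ gives $|R(t,z)|\le2L+2|R(t,z')|$. Now \eqref{56} at $z'$ proves \eqref{57}.

Finally, we use
\[
\E e^{|R|^2/s^2}-1=\int_0^\infty\frac{2y}{s^2}\,e^{y^2/s^2}\,\PP(|R|>y)\,dy .
\]
A term $Ce^{-y^2/\sigma^2}$ in the tail bound contributes at most $1/2$ when $s^2\ge(1+2C)\sigma^2$. Hence \eqref{57} gives
\[
\Theta\le\max\Big\{4\sqrt{C_A(1+2C_A)},\ \frac{4\sqrt5\,c_4}{bA}\,\Theta\Big\}.
\]
Choose $A=18c_4/b$. Then the second entry is less than $\Theta$, because $0<\Theta<\infty$. So $\Theta$ is bounded by the first entry, which depends only on $\beta$. \qed

\section{Proof of Theorem~\ref{t22}}\label{s6}

\begin{lem}\label{l61}
If $\inf_Nt_N>0$, then $\mu^N$ has the form \eqref{31}, and $|\mathbf x|^2/(2t_N)-U_N$ is finite and convex. In particular \textup{(A.3)} holds.
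\end{lem}

\begin{proof}
The solution of \eqref{22} is the radial Dunkl process of type $A_{n-1}$ with multiplicity $b$ \cite{De}. By \cite{R98}, its randomly labeled particles at time $t$ have the density
\[
c(n,\beta,t)\,W_n(\mathbf x)\,e^{-(|\mathbf x|^2+|\mathbf a|^2)/(2t)}\,J_b(\mathbf x/t,\mathbf a),
\]
where $J_b$ is the generalized Bessel function, that is, the symmetrized Dunkl kernel. R\"osler's positivity theorem \cite{R99} states that
\[
J_b(\mathbf x,\mathbf a)=\int e^{\mathbf x\cdot\boldsymbol\xi}\,\nu_{\mathbf a}(d\boldsymbol\xi)
\]
for a compactly supported probability measure $\nu_{\mathbf a}$. By H\"older's inequality, $\log J_b(\cdot,\mathbf a)$ is convex.
\end{proof}

For $\beta=1,2,4$ the lemma also follows from \eqref{32}.

\begin{proof}[Proof of Theorem~\ref{t22}]
Theorem~\ref{t51} at $z=\ii$ and \eqref{24} give
\begin{equation}\label{61}
\sup_N\int e^{\gamma\Gamma}\,d\mu^N<\infty\qquad\text{for every }\gamma>0 .
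\end{equation}
So (A.4) holds. Since $\sfs(S_r)\le(1+r^2)\Gamma(\sfs)$, the sequence $\{\mu^N\}$ is tight. By Lemma~\ref{l61} and Theorem~\ref{t31}, every limit point is quasi-Gibbs.

It remains to bound the correlation functions. Let $n\le n_N$, and let $F_{\mathsf y}$ be as in \eqref{44} with $m=n$. Now the points of $\mathsf y$ may lie anywhere. We use the elementary inequality
\[
\frac12\int_{-1}^1\log|a+s|\,ds\ge\log|a|-\frac c{1+a^2}\qquad(a\ne0).
\]
For $|a|\le2$ it holds because the left side is at least $-1$. For $|a|\ge2$ it follows by pairing $s$ with $-s$. We also have
\[
\frac1{1+(x-y)^2}\le\frac{2(1+x^2)}{1+y^2}.
\]
Together with Lemma~\ref{l61}, these show that $F_{\mathsf y}$ satisfies \eqref{41} with $\delta=1$ and $\theta=c\{1+\Gamma(\mathsf y)\}$. The constant $c$ depends only on $r$, $\beta$ and $\inf_Nt_N$. By Lemma~\ref{l41}, for $\mathbf x\in(S_r)^n$,
\begin{align*}
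\rho^n_N(\mathbf x)&=\frac{n_N!}{(n_N-n)!}\,W_n(\mathbf x)\int e^{F_{\mathsf y}(\mathbf x)}\,W_{n_N-n}(\mathbf y)\,d\mathbf y\\
&\le c\,W_n(\mathbf x)\,\frac{n_N!}{(n_N-n)!}\int\!\!\int_{(S_{r+1})^n}e^{c\Gamma(\mathsf y)}\,W_{n_N}(\mathbf x',\mathbf y)\,e^{-U_N(\mathbf x',\mathbf y)}\,d\mathbf x'\,d\mathbf y\\
&\le c\,W_n(\mathbf x)\int\sfs(S_{r+1})^n\,e^{c\Gamma(\sfs)}\,\mu^N(d\sfs).
\end{align*}
The last integral is bounded in $N$ by \eqref{61}. This proves (1).

For nonnegative $f\in C_c(\R^n)$, the sum of $f$ over ordered $n$-tuples of distinct particles is a nonnegative continuous function on $\SSS$. By Fatou's lemma for weak convergence, the bounds in (1) pass to every limit point.
\end{proof}

\section{Proof of Theorem~\ref{t23}}\label{s7}

Let $\mathcal F$ be the Fock space of entire functions in $L^2(\C,\mathsf g)$. Its reproducing kernel is $e^{z\bar w}$. The next lemma extends the Pauli principle to functions that vanish on the diagonals but need not be antisymmetric. Its last step is Schur's determinant inequality \cite{Sc}, whose short proof we include.

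\begin{lem}\label{l71}
Let $\psi\in\mathcal F^{\otimes p}$ vanish whenever two of its variables coincide. Let $w_1,\dots,w_n\in\C$ be distinct, with $n\le p$, and put $\mathcal K=[e^{w_k\bar w_l}]_{k,l}$. For $I\subset\{1,\dots,p\}$ with $|I|=n$ and a map $\sigma\colon I\to\{1,\dots,n\}$, let $\psi_\sigma\in\mathcal F^{\otimes I^c}$ be obtained from $\psi$ by setting $z_i=w_{\sigma(i)}$ for $i\in I$. Then
\begin{equation}\label{71}
\sum_{|I|=n}\ \sum_{\sigma\text{ bijective}}\|\psi_\sigma\|^2\le\det\mathcal K\ \|\psi\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection of $\mathcal F$ onto the span $V$ of the functions $e^{z\bar w_k}$. Then $V^\perp$ consists of the functions vanishing at all $w_k$. The vectors
\[
\psi^I=P^{\otimes I}\otimes(1-P)^{\otimes I^c}\psi
\]
are mutually orthogonal, so $\sum_I\|\psi^I\|^2\le\|\psi\|^2$.

Fix $I$ with $|I|=n$. Setting $z_i=w_{\sigma(i)}$ in $\psi^I$ gives $(1-P)^{\otimes I^c}\psi_\sigma$. If $\sigma$ is not bijective, then $\psi_\sigma=0$. If $\sigma$ is bijective, then $\psi_\sigma$ vanishes whenever one of its variables equals some $w_k$, so it is fixed by $(1-P)^{\otimes I^c}$. In both cases the result is $\psi_\sigma$.

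Write $\mathcal K^{-1}=L^*L$ with $L$ upper triangular. The map $f\mapsto L\,(f(w_k))_k$ is an isometry of $V$ onto $\C^n$. Hence
\[
\|\psi^I\|^2=\sum_{\tau\colon I\to\{1,\dots,n\}}\Big\|\sum_{\sigma\text{ bijective}}\ \prod_{i\in I}L_{\tau(i)\sigma(i)}\ \psi_\sigma\Big\|^2 .
\]
Keep only the bijective $\tau$. The product vanishes unless $\tau(i)\le\sigma(i)$ for all $i$, which for two bijections forces $\tau=\sigma$. It then equals $\det L$. Therefore
\[
\|\psi^I\|^2\ge|\det L|^2\sum_{\sigma\text{ bijective}}\|\psi_\sigma\|^2=\frac1{\det\mathcal K}\sum_{\sigma\text{ bijective}}\|\psi_\sigma\|^2 .
\]
Summing over $I$ gives \eqref{71}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t23}]
Write $p=n_N$, and use \eqref{32} with $V_N(Y)=\|Y\|^2+\text{const}$. Put $B=O^*A_NO$, and let $B_+$ and $B_-$ be its strictly upper and strictly lower triangular parts. Then
\[
\|O(\operatorname{diag}\mathbf z+T)O^*-A_N\|^2=\sum_i|z_i-B_{ii}|^2+\|T-B_+\|^2+\|B_-\|^2 .
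\]
Integrate over $T$. We find that $\mu^N$ is the law of $\sum_i\delta_{z_i}$ under a probability measure of the form
\[
\int|\psi_{\boldsymbol\xi}(\mathbf z)|^2\,\Pi(d\boldsymbol\xi)\ \mathsf g^{\otimes p}(d\mathbf z),\qquad
\psi_{\boldsymbol\xi}(\mathbf z)=\prod_{i<j}(z_i-z_j)\prod_ie^{z_i\bar\xi_i-|\xi_i|^2/2}.
\]
Here $\Pi$ is a positive measure on $\C^p$ with $\int\|\psi_{\boldsymbol\xi}\|^2\,\Pi(d\boldsymbol\xi)=1$.

Each $\psi_{\boldsymbol\xi}$ satisfies the hypothesis of Lemma~\ref{l71}. The $n$-point correlation function of $\mu^N$ with respect to $\mathsf g^{\otimes n}$ is the $\Pi$-integral of the left side of \eqref{71}. It is therefore at most $\det\mathcal K$. Multiplying by $\prod_k\pi^{-1}e^{-|w_k|^2}$ gives \eqref{25}.

The bound $\rho^1_N\le1/\pi$ implies tightness. As in Section~\ref{s6}, \eqref{25} passes to every limit point. By Corollary~\ref{c31}, (A.3) holds, and (A.4) is void for $d=2$. So every limit point is quasi-Gibbs by Theorem~\ref{t31}.
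\end{proof}

\end{document}
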